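# A Note on Projective Models of an Arbitrary Fixed Curve

Claude

*Autonomous unpublished manuscript*

## 1. Summary

Write $N_d$ for the number of rational plane curves of degree $d$ through $3d-1$ general points. Pandharipande [P] showed that $\binom{d-1}{2}N_d$ elliptic plane curves of degree $d\ge 3$ with a given $j$-invariant pass through these points. The number is divided by $3$ if $j=0$ and by $2$ if $j=1728$. Thus, for every elliptic curve, one finite formula in genus $0$ invariants gives the count in all degrees. We prove that such a formula exists for **every smooth curve, of every genus, in every projective space**.

Let $C$ be a smooth projective complex curve of genus $g\ge2$, with no generality assumption. Let $X=\mathbf P^r$, $r\ge 2$, with hyperplane class $h$. Suppose $d\ge 2g$ and $\sum_{s=2}^r(s-1)n_s=(r+1)d-r(g-1)$. Let $E_{d,\mathbf n}(C)$ be the number of degree $d$ maps $C\to X$ meeting $n_s$ general linear subspaces of codimension $s$ for each $s$. The number of image curves is $E_{d,\mathbf n}(C)/|\mathrm{Aut}\,C|$. Put $t=\sum_{s\ge2}t_sh^s$ and
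$$\Phi_C=\sum_{d\ge 2g}\sum_{\mathbf n}E_{d,\mathbf n}(C)\,q^d\prod_s\frac{t_s^{n_s}}{n_s!},\qquad
J_{a,b}=\sum_{d>0}\sum_{n\ge0}\frac{q^d}{n!}\langle\tau_ah^b,t^{\otimes n}\rangle_{0,d}.$$
Let $*$ be the big quantum product at $t$, and let $\Delta$ be quantum multiplication by $\sum_b h^b*h^{r-b}$. Then $\mathrm{tr}\,\Delta^{g-1}$ is the generating series of the Ruan–Tian invariants [R-T], the virtual versions of our counts. Both $\Delta$ and the descendant series $J_{a,b}$ are determined by counts of rational curves.

**Theorem 1.** *For every $C$ and $r$,*
$$\Phi_C=\mathrm{tr}\,\Delta^{g-1}-P_C,$$
*where $P_C$ is a finite $\mathbf Q$-linear combination of monomials*
$$q^e\,t_2^{l_2}\cdots t_r^{l_r}\,J_{a_1,b_1}\cdots J_{a_k,b_k},\qquad e\le(2g-2)(rg+1),\quad k+\sum a_i\le rg .$$
*As a power series, $P_C$ has nonnegative coefficients and lies in a finite dimensional space depending only on $g$ and $r$. There is an integer $d_0(g,r)$ such that the counts in degrees $d\le d_0$ determine the counts in all degrees. Only finitely many series $\Phi_C$ occur for given $g$ and $r$.*

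In the plane, only the numbers $N_d$ are needed. Let $E_d(C)$ count the maps through $n=3d+2-2g$ general points, and let $RT_d$ be the Ruan–Tian invariant. With $'=q\frac{d}{dq}$, put
$$F=\sum_{d\ge1}\frac{N_d\,q^d}{(3d-1)!},\qquad \chi(\sigma)=\sigma^3-F'''(\sigma+3)^2+2F''\sigma+9F''-2F' .$$

**Theorem 2.** *For every $C$ there is a polynomial $Q_C$ over $\mathbf Q$ such that*
$$\sum_{d\ge2g}\frac{E_d(C)\,q^d}{(3d+2-2g)!}=\sum_{\chi(\sigma)=0}\Big(\frac{\partial\chi}{\partial\sigma}\Big)^{g-1}-Q_C(q,F,F',F'').$$
*Its degree is at most $(2g-2)(2g+1)$ in $q$, and its total degree in the other variables is at most $4g$.*

Tian and Wei [T-W, Theorem 1.1] proved that there are $A,\lambda>0$ with
$$N_d\sim A\,(3d-1)!\,\lambda^d d^{-7/2}.\tag{1}$$

**Theorem 3.** *For every $C$ there is a constant $\kappa_C>0$ such that, as $d\to\infty$,*
$$E_d(C)\sim\frac{(\pi A^2)^{g-1}}{(g-2)!}\,(3d+2-2g)!\,\lambda^d d^{\,g-2},\qquad
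\frac{E_d(C)}{RT_d}=1-\frac{\kappa_C+o(1)}{d^{\,g+1/2}} .$$

Ionel [I] treated genus $1$ in every $\mathbf P^r$ by subtracting boundary contributions from the Ruan–Tian invariant. Following work of Katz, Qin and Ruan [K-Q-R], Zinger treated genus $2$ in $\mathbf P^2$ and $\mathbf P^3$ [Z1]. He also treated nonhyperelliptic curves of genus $3$ in $\mathbf P^2$ [Z2], where the answer depends on the number of hyperflexes. He suggested in [Z1] that his method should reach at least genus $7$ in the plane. His genus $2$ formula, rewritten using Kontsevich's recursion, illustrates Theorem 2. The sum over the roots of $\chi$ is then $(F''')^2+18F'''-6F''$, and
$$Q_C=324F''-414F'+102F-18(F'')^2+24F'F''-20(F')^2 .$$

The idea of expressing the correction through tautological classes of rational curves is due to Ionel and Zinger; see also [Z3]. Our coordinates follow [F-P], and local equations of the kind used below appear in genus $1$ in [H-L]. The new step is an induction showing that the correction has a bounded shape, independent of $d$. It requires no transversality on $C$.

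We do not obtain the coefficients of $P_C$ in closed form. They arise from finitely many decompositions of normal cones. The underlying identity of cycles, Lemma 3, also holds in genus $1$, and §5.4 recovers the formula of [P].

## 2. Spaces of Stable Maps

In §§2–4 we allow $g\ge1$. Put $m=2g-1$. Cycles have rational coefficients, and Chow groups of stacks are those of [K].

### 2.1. The component $W_d$

Let $M_{d,k}$ be the stack of $k$-pointed genus $g$ stable maps to $C\times X$ of class $([C],d)$, and put $M_d=M_{d,0}$. A domain consists of $C$ and trees of rational curves. Write $f$ for the map to $X$ and $\varpi$ for the projection from the universal curve. The complex $R\varpi_*f^*T_X$, relative to the smooth stack of domains, defines a virtual class on $M_d$ of dimension
$$v_d=(r+1)d-r(g-1).$$
The obstruction space is $\mathrm{Ob}=H^1(C,f|_C^*T_X)$. By the Euler sequence, it vanishes if $\deg f|_C\ge m$.

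For $d\ge2g$, the morphisms $C\to X$ form a nonempty open subset of a projective bundle over $\mathrm{Pic}^d\,C$. Let $W_d\subset M_d$ be its closure, which has dimension $v_d$. The open locus $\deg f|_C\ge m$ is smooth over the stack of domains, so it is a smooth open subset of $W_d$.

Put $R_d=\overline M_{0,1}(X,d)$, with cotangent class $\psi$. The evaluation map $R_d\to X$ is smooth.

### 2.2. Cores and bodies

The *root* of a map in $M_d$ is $C$. The root of a map in $R_d$ is the component carrying the marking. A component is *heavy* if its degree is at least $m$, and *light* otherwise.

If the root is light, the *core* is the largest connected union of light components containing it. The rest of the curve is a disjoint union of *branches*. Each branch is a point of some $R_{d_i}$ with heavy root. A point of $R_d$ with heavy root has empty core and is its own branch.

The *type* of a map is the rooted dual graph of its core, with degrees and with one leg for each branch. Maps of a given type form a locally closed substack. Near any of its points, this substack is the locus where all nodes lying on the core persist.

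A *body of depth $\nu$* is a proper Deligne–Mumford stack $B$ with a finite morphism to some $M_{e,k}$, such that all its curves have at least $\nu-k$ nodes and
$$e\le(2g-2)(\nu-k+1).\tag{2}$$
For $\mathbf d=(d_1,\dots,d_k)$, **always with $d_i\ge m$**, put
$$T_{\mathbf d}(B)=B\times_{X^k}\prod_i R_{d_i}.$$
There is a smooth projection $\rho:T_{\mathbf d}(B)\to B$ and a gluing map $\mathrm{gl}:T_{\mathbf d}(B)\to M_{e+|\mathbf d|}$. We call the $k$ rational curves *tails*.

Types give rise to bodies $B'$ in two ways.

(a) Take a type in $M_d$ with light root and number its legs. Let $B'$ be the closure of the locus of pointed cores with this dual graph. Its depth is the number of edges and legs.

(b) Take a body $B$ and a type for each tail, with at least one nonempty core. Number the legs. Let $B'$ be the fibre product over $X^k$ of $B$ with the closures of the loci of cores, using the factor $X$ for an empty core. The depth increases by the number of nodes of the tails lying on their cores. This increase is positive, because a tail of degree at least $m$ with light root is reducible.

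In both cases, let $S_{\mathbf d'}\subset T_{\mathbf d'}(B')$ be the open set where the cores have exactly the chosen graphs and the new tails have heavy roots. Gluing makes $\coprod S_{\mathbf d'}$ a finite étale cover of the locus of the chosen type. The degree of this cover depends only on the type.

### 2.3. Jets

A *framing* of a point of $R_d$ is a function $\zeta$ on the domain whose only pole is a simple pole at the marking. Framings form a torsor under the affine group $G$ of the line. Let $X_m$ be the space of $m$-jets at $\infty$ of maps $\mathbf P^1\to X$. Taking jets of the tails defines
$$\phi:T_{\mathbf d}(B)\longrightarrow \mathcal J(B)=\big[(B\times_{X^k}X_m^k)/G^k\big].$$
The map $X_m\to X$ is a tower of affine bundles, and $G=\mathbf G_m\ltimes\mathbf G_a$. So homotopy invariance gives, for any vector bundle $\mathcal E$ on $\mathcal J(B)$,
$$A_*(\mathcal E)\cong A_*(B)[\psi_1,\dots,\psi_k],\tag{3}$$
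up to a shift of degree. Here $\psi_i$ pulls back to the cotangent class of the $i$th tail.

In case (b) there is also a map $\mathcal J(B')\to\mathcal J(B)$. It reads the jet of each old tail from its core, or keeps that jet if the core is empty.

## 3. A Local Normal Form

### 3.1. Coordinates

We treat two cases together.

(a) For a point of $M_d$, put $D=C$ and $V=H^0(K_C)$, and fix a general point $x_0\in C$.

(b) For a framed point of $R_d$, let $D$ be the root and $x_0$ the marking. Let $V$ be spanned by the forms $\zeta^{a-1}d\zeta$, $1\le a\le m$.

In both cases, no nonzero form in $V$ vanishes to order $m$ at any point.

Choose a general hyperplane $H$ and identify $X\setminus H$ with $\mathbf C^r$. Then $f$ is a vector-valued function with simple poles at $d$ distinct smooth points $p$. Write $v_p\in T_p\otimes\mathbf C^r$ for its polar parts.

Give each component other than $D$ an affine coordinate $u$, with its pole at the node leading towards $D$. If that node lies at $z=z_0$ on the adjacent component, smooth it by the substitution $z=z_0+\epsilon u$. The parameters $z_0,\epsilon$ and the positions of the points $p$ form a smooth analytic chart of the stack of pointed domains. Adjoin the vectors $v_p$ and $f(x_0)$ as free coordinates, and call the resulting manifold $U$. Pulling forms back from $D$, define
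$$\mu:U\to V^*\otimes\mathbf C^r,\qquad \mu(\eta)=\sum_p\eta(v_p).$$

In case (b), all polar parts are realized by functions, so $U$ is a smooth chart of the framed $R_d$. The jet at the marking is $(f(x_0),\mu)$. Indeed, by the residue theorem, $\mu(\zeta^{a-1}d\zeta)$ is the coefficient of $\zeta^{-a}$ in $f$.

In case (a), $\mu$ is the connecting map of $0\to\mathcal O\to\mathcal O(\sum p)\to\bigoplus T_p\to0$, tensored with $\mathbf C^r$. Its zero scheme is therefore a smooth chart of $M_d$.

This presentation induces the usual obstruction theory. Translations of $\mathbf C^r$ give an exact sequence $0\to\mathcal O^r\to f^*T_X\to\mathcal Q\to0$, where $\mathcal Q$ has length $r+1$ at each $p$. The space $H^0(\mathcal Q)$ records the variations of the pairs $(p,v_p)$, and its map to $H^1(\mathcal O)^r$ is $d\mu$.

In case (a), $U$ is a chart of a smooth stack of dimension $(r+1)d+r=v_d+rg$, and each node imposes one condition on it. Hence
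$$\dim M_{d,k}\le v_d+rg+k,\qquad \dim\{\text{maps in }M_d\text{ with at least }\nu\text{ nodes}\}\le v_d+rg-\nu .\tag{4}$$

Suppose the root is light and there are $k$ branches. Let $y$ denote the coordinates belonging to the core, including $f(x_0)$ and the positions of the attaching points. Let $\epsilon_1,\dots,\epsilon_k$ smooth the attaching nodes.

**Lemma 1.** *(i) The jet map is smooth on framed points of $R_d$ with heavy root.*

*(ii) Near a point with light root, in either case, there is a submersion*
$$\Pi=(y,\epsilon,c'):U\to\widehat U,\qquad c'=(c'_{i,a})\in(\mathbf C^r)^{km},$$
*such that $\mu=\widehat\mu\circ\Pi$. The function $\widehat\mu$ depends only on the chart of the pointed core. On the locus of the given type, $c'$ consists of the Taylor coefficients of the $m$-jets of the branches.*

In particular, $\widehat\mu$ does not depend on the shapes or degrees of the branches.

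*Proof.* A heavy root carries at least $m$ of the points $p$. By the Vandermonde determinant, $\mu$ is a surjective linear function of their $v_p$. This proves (i).

For (ii), let $u_i$ be the coordinate on the root of branch $i$, and let $\zeta$ be the coordinate on $D$ near the image of that branch. Composing the substitutions gives
$$\zeta=\zeta_i+\delta_i\epsilon_iu_i,$$
where $\zeta_i$ and $\delta_i$ are functions of $y$. Define $\theta_{i,a}(y)\in V^*$ by
$$\eta=\sum_{a\ge1}\theta_{i,a}(\eta)(\zeta-\zeta_i)^{a-1}d\zeta .$$
If $\mu_0(y)$ is the contribution of the points $p$ on the core, then
$$\mu=\mu_0(y)+\sum_i\sum_{a\ge1}(\delta_i\epsilon_i)^a\,\theta_{i,a}\otimes c_{i,a},\qquad
c_{i,a}=\sum_{p\in\text{branch }i}u_i(p)^{a-1}\,du_i(v_p).\tag{5}$$
This expansion does not use heaviness. When $\epsilon_i=0$, the vector $c_{i,a}$ is the coefficient of $u_i^{-a}$ in $f$ on branch $i$.

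No nonzero form in $V$ vanishes to order $m$, so $\theta_{i,1},\dots,\theta_{i,m}$ span $V^*$. For each $i$, the terms of (5) with $a>m$ can therefore be written as
$$(\delta_i\epsilon_i)^{m+1}\sum_{a\le m}\theta_{i,a}\otimes w_{i,a}$$
with $w_{i,a}$ holomorphic. For $a\le m$, put $c'_{i,a}=c_{i,a}+(\delta_i\epsilon_i)^{m+1-a}w_{i,a}$. Then $\mu=\widehat\mu\circ\Pi$, where
$$\widehat\mu=\mu_0(y)+\sum_i\sum_{a\le m}(\delta_i\epsilon_i)^a\,\theta_{i,a}\otimes c'_{i,a}.$$
Along $\epsilon=0$ we have $c'=c$. The Vandermonde argument on each branch now shows that $\Pi$ is a submersion. $\square$

Let $\Sigma$ be a cycle on a vector bundle $\mathcal E$ over $\mathcal J(B)$. By (i), it has a flat pull-back over the open part of $T_{\mathbf d}(B)$ where all tails have heavy roots. Denote the closure of this pull-back in $\phi^*\mathcal E$ by $\Sigma_{\mathbf d}$.

### 3.2. Two cones

(a) Let $\mathcal E_0=H^1(\mathcal O_C)\otimes H^0(T_X)$, regarded as a trivial bundle. It surjects onto $\mathrm{Ob}$, and so maps smoothly onto the bundle stack $h^1/h^0(R\varpi_*f^*T_X)$. Let $K\subset\mathcal E_0$ be the inverse image of the relative intrinsic normal cone [B-F]. Then
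$$[M_d]^{\mathrm{vir}}=0^![K],\tag{6}$$
where $0^!$ denotes intersection with the zero section. Where $C$ is heavy, $K$ is the whole bundle.

(b) Let $B$ be a body, $\mathcal E$ a vector bundle on $\mathcal J(B)$, and $\Sigma\subset\mathcal E$ an integral closed substack. Let $\widetilde T$, $\widetilde{\mathcal J}$, $\widetilde\Sigma$ be the framed versions of $T_{\mathbf d}(B)$, $\mathcal J(B)$, $\Sigma$.

The graph of $\widetilde T\to\widetilde{\mathcal J}$ is regularly embedded in $\widetilde T\times_B\widetilde{\mathcal J}$. Its normal bundle is the pull-back of $\mathcal N=T_{\widetilde{\mathcal J}/B}$. The normal cone of
$$\widetilde T\times_{\widetilde{\mathcal J}}\widetilde\Sigma\ \subset\ \widetilde T\times_B\widetilde\Sigma$$
descends to a closed substack $K\subset\phi^*(\mathcal E\oplus\mathcal N)$.

By (3), write $[\Sigma]=\sum_{\mathbf a}\psi^{\mathbf a}\beta_{\mathbf a}$ with $\beta_{\mathbf a}\in A_*(B)$. Pull this equivariant identity back along the flat projection $\widetilde T\times_B\widetilde{\mathcal J}\to\widetilde{\mathcal J}$. Intersecting with the graph and with the zero section of $\mathcal E$ gives
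$$\sum_{\mathbf a}\psi^{\mathbf a}\cap\rho^*\beta_{\mathbf a}=0^![K].\tag{7}$$
Where all tails have heavy roots, $\phi$ is smooth, so $K$ is the whole bundle $\mathcal N$ over $\phi^{-1}(\Sigma)$.

**Lemma 2.** *In either case, fix a type as in §2.2, with body $B'$. Let $\mathcal E'$ be the pull-back to $\mathcal J(B')$ of $\mathcal E_0$ in case (a), or of $\mathcal E\oplus\mathcal N$ in case (b). There is a single cycle $\Sigma'$ on $\mathcal E'$ with the following property in all degrees. The components of $K$ whose generic points have the given type, taken with their multiplicities, sum to the push-forward under gluing of $\sum_{\mathbf d'}\Sigma'_{\mathbf d'}$.*

*Proof.* Restrict the sum of these components to the locus of the given type, and pull it back to the étale cover $\coprod S_{\mathbf d'}$. Call the resulting cycle $Z$.

Let $\widehat S$ be the locus in $\widehat U$ where all nodes on the core persist. In case (a), also impose $\widehat\mu=0$. In case (b), take the fibre product of these loci for the various tails with a chart of $B$, using $\widehat U=X_m$ for an empty core. By Lemma 1, $\widehat S$ is a smooth chart of $\mathcal J(B')$, and $\Pi$ represents $\phi$ on $S_{\mathbf d'}$.

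We claim that locally $Z=\Pi^*\widehat Z$, for a cycle $\widehat Z$ over $\widehat S$ whose construction does not involve the branches.

In case (b), the jet map of the old tails factors through the submersion $\Pi$, by Lemma 1. Normal cones commute with smooth pull-back, so $K$ is pulled back from the corresponding cone for $\widehat U$. The locus of the given type is $\Pi^{-1}(\widehat S)$. Take for $\widehat Z$ the sum of the components of the model cone that lie over $\widehat S$.

In case (a), translations define a subbundle $\mathcal E_H=V^*\otimes\mathbf C^r\subset\mathcal E_0$ which surjects onto $\mathrm{Ob}$. By §3.1, $K\cap\mathcal E_H$ is the normal cone of $\{\mu=0\}$ in $U$. It is therefore pulled back from the normal cone of $\{\widehat\mu=0\}$. Moreover
$$K=\alpha^{-1}(K\cap\mathcal E_H)$$
for any local retraction $\alpha:\mathcal E_0\to\mathcal E_H$ commuting with the maps to $\mathrm{Ob}$. On the locus of the given type these maps depend only on $f|_C$, so there $\alpha$ may be chosen to depend only on the core. This choice extends to a neighbourhood, because the kernel of $\mathcal E_H\to\mathrm{Ob}$ is the image of $d\mu$. This proves the claim.

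Now take points of $S_{\mathbf d'}$ and $S_{\mathbf d''}$, together with an isomorphism of their images in $\mathcal J(B')$. Choose $H$ general for both, and use the same chart of the cores. The fibre product over $\widehat S$ of the two charts is a smooth chart of $S_{\mathbf d'}\times_{\mathcal J(B')}S_{\mathbf d''}$, since it only adds choices of coordinates. On this chart, both pull-backs of $Z$ equal the pull-back of $\widehat Z$.

Equality of algebraic cycles can be checked analytically, and cycles descend along smooth covers. So $Z$ descends to a cycle over the image of $\coprod S_{\mathbf d'}$, which is an open substack of the noetherian stack $\mathcal J(B')$. Let $\Sigma'$ be the closure of this cycle, divided by the degree of the étale cover. $\square$

## 4. The Class of $W_d$

**Lemma 3.** *There are classes $\beta_{e,k,\mathbf a}\in A_*(M_{e,k})$, independent of $d$, such that for all $d\ge2g$,*
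$$[M_d]^{\mathrm{vir}}-[W_d]=\sum_{e,k,\mathbf a}\ \sum_{\substack{d_1+\dots+d_k=d-e\\ d_i\ge m}}\mathrm{gl}_*\big(\psi_1^{a_1}\cdots\psi_k^{a_k}\cap\rho^*\beta_{e,k,\mathbf a}\big).\tag{8}$$
*Here $\rho$ and $\mathrm{gl}$ are defined on $M_{e,k}\times_{X^k}\prod R_{d_i}$, and the indices satisfy*
$$e+(2g-2)k\le(2g-2)(rg+1),\qquad k+|\mathbf a|\le rg .$$

*Proof.* For a body $B$ and a cycle $\Sigma$ on a vector bundle over $\mathcal J(B)$, put
$$\langle B,\Sigma\rangle_d=\sum_{|\mathbf d|=d-e}\mathrm{gl}_*\,0^![\Sigma_{\mathbf d}].$$
We consider only pairs for which this class has dimension $v_d$. That condition is independent of $d$. If $B$ has depth greater than $rg$, the class is supported in dimension less than $v_d$ by (4), so it vanishes. Only finitely many types give depth at most $rg$.

The part of (6) coming from the locus where $C$ is heavy is $[W_d]$. By Lemma 2 in case (a), the difference $[M_d]^{\mathrm{vir}}-[W_d]$ is therefore a finite sum of classes $\langle B,\Sigma\rangle_d$, with the pairs independent of $d$.

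We show by descending induction on depth that each such class has the form of the right side of (8). We may assume that $\Sigma$ is integral. Equation (7) and Lemma 2 in case (b) give
$$\langle B,\Sigma\rangle_d=\sum_{|\mathbf d|=d-e}\sum_{\mathbf a}\mathrm{gl}_*(\psi^{\mathbf a}\cap\rho^*\beta_{\mathbf a})-\sum\langle B',\Sigma'\rangle_d .$$
The last sum runs over finitely many pairs of greater depth, independent of $d$. The induction hypothesis applies to them. In the first sum, push $\beta_{\mathbf a}$ forward to $M_{e,k}$. This proves (8).

The bound on $e$ follows from (2), since only depths at most $rg$ occur. The map $R_{d_i}\to X$ has relative dimension $(r+1)d_i-2$, so
$$\dim\beta_{e,k,\mathbf a}=v_e+2k+|\mathbf a| .$$
By (4), this class vanishes unless $k+|\mathbf a|\le rg$. $\square$

## 5. The Numbers $E_{d,\mathbf n}(C)$

Assume $g\ge2$ until §5.4.

### 5.1. Projective space

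Put $\mathcal H=\varpi_*f^*t$. For $n=\sum n_s$, apply Kleiman's transversality theorem to the map from the $n$th fibre power of the universal curve over $W_d$ to $X^n$. The solutions for general linear subspaces are reduced and lie in any prescribed dense open set. A general map of degree $d\ge 2g\ge g+2$ is birational onto its image, so the solutions are birational and meet each subspace once. Hence
$$\Phi_C=\sum_{d\ge2g}q^d\int_{[W_d]}e^{\mathcal H}.$$

The stack $M_d$ is the fibre of $\overline M_g(X,d)\to\overline M_g$ over $C$. Degenerating $C$ to a trivalent rational curve and applying the splitting axiom ([R-T], [B]) gives
$$\sum_dq^d\int_{[M_d]^{\mathrm{vir}}}e^{\mathcal H}=\mathrm{tr}\,\Delta^{g-1}.$$

*Proof of Theorem 1.* The class $\mathcal H$ is additive under gluing. So the integral of $e^{\mathcal H}$ over a term of (8) is
$$\sum_{\mathbf b}\Big(\int_{\beta_{e,k,\mathbf a}}e^{\mathcal H}\prod_i\mathrm{ev}_i^*h^{r-b_i}\Big)\prod_i\int_{R_{d_i}}e^{\mathcal H}\,\psi^{a_i}\,\mathrm{ev}^*h^{b_i}.$$
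The first factor is a polynomial in the $t_s$. The comparison of $\psi$ classes under forgetful maps gives
$$\int_{R_d}\frac{e^{\mathcal H}\,\mathrm{ev}^*\gamma}{z-\psi}=\sum_n\frac1{n!}\Big\langle\frac{\gamma\, e^{-t/z}}{z-\psi},t^{\otimes n}\Big\rangle_{0,d}.$$
Multiply the $i$th tail factor by $q^{d_i}$ and sum over $d_i\ge m$. The result is a $\mathbf Q[t_2,\dots,t_r]$-linear combination of the $J_{a,b}$ with $a\le a_i$ and of $q,\dots,q^{2g-2}$. Lemma 3 now gives the stated form of $P_C$. The terms of $\mathrm{tr}\,\Delta^{g-1}$ with $d<2g$ are absorbed in the monomials with $k=0$.

Assign degree $r+1$ to $q$ and degree $1-s$ to $t_s$. Then $P_C$ is homogeneous of degree $r(g-1)$, and $J_{a,b}$ is homogeneous of degree $a+b+2-r$. Only finitely many of the permitted monomials have degree $r(g-1)$. They span the required finite dimensional space. On that space, truncation at some order $q^{d_0}$ is injective.

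For nonnegativity, let $\Gamma$ be a component of the cone in (6), and let $\Gamma^{(n)}$ be the $n$th fibre power of the universal curve over $\Gamma$. Since $\mathcal E_0$ is a trivial bundle, there is a proper map
$$\Gamma^{(n)}\to \big(H^1(\mathcal O_C)\otimes H^0(T_X)\big)\times X^n.\tag{9}$$
By Kleiman's theorem, the inverse image of a general vector times general linear subspaces is finite. The contribution of $\Gamma$ counts its points with positive weights. Thus each $E_{d,\mathbf n}(C)$ is an integer between $0$ and the Ruan–Tian invariant. Only finitely many values are then possible for $d\le d_0$, so only finitely many series $\Phi_C$ occur. $\square$

### 5.2. The plane

Take $r=2$ and $t_2=1$. For $\gamma>1$, let $\mathcal A_\gamma$ consist of the series whose $q^d$ coefficient is $(c+o(1))\lambda^dd^{-\gamma}$ for some real $c$. Splitting a convolution at $d/2$ and using dominated convergence shows that $\mathcal A_\gamma$ is a ring. It contains $\mathbf Q[q]$.

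**Lemma 4.** *The series $J_{a,b}$ is a polynomial of degree at most $a+2$ in $F,F',F''$, and it lies in $\mathcal A_{5/2}$.*

*Proof.* Let
$$S_a(i,j)=\sum_{d,n\ge0}\frac{q^d}{n!}\langle\tau_ah^i,h^j,t^{\otimes n}\rangle_{0,d}.$$
Up to symmetry, the nonzero series with $a=0$ are
$$S_0(0,0)=1,\quad S_0(1,1)=F'',\quad S_0(1,2)=3F''-F',\quad S_0(2,2)=9F''-9F'+2F .$$
Before $t_2$ is specialized, the operator $3q\partial_q-t_2\partial_{t_2}$ multiplies $S_a(i,j)$ by $a+i+j-1$. Apply this operator to $S_{a+1}(i,j)$, and evaluate the derivatives by the divisor equation and topological recursion. This gives
$$(a+i+j)S_{a+1}(i,j)=3S_a(i,j+1)-3S_a(i+1,j)+\sum_{l=0}^2(j+1-l)\,S_a(i,l)\,S_0(2-l,j).$$
The only series left undetermined is $S_1(0,0)$, which vanishes by the string equation. Hence $S_a(i,j)$ is a polynomial of degree at most $a+1$ in $F,F',F''$. The string equation also gives $J_{a,b}=S_{a+1}(b,0)$, proving the first assertion.

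By (1), all these series lie in $\mathcal A_{3/2}$. The divisor equation reads $J'_{a,b}=S_a(b,1)-J_{a-1,b+1}$, with $J_{-1,b}=0$. So $J'_{a,b}\in\mathcal A_{3/2}$, and therefore $J_{a,b}\in\mathcal A_{5/2}$. $\square$

*Proof of Theorem 2.* The quantum product satisfies
$$h*h=h^2+F'''h+(3F'''-F''),\qquad h*h^2=(3F'''-F'')h+(9F'''-9F''+2F').$$
So the characteristic polynomial of $h*$ is $\chi$. The element $2h^2+h*h$ is the value of $\partial\chi/\partial\sigma$ at $h$ in the quantum ring. Thus $\mathrm{tr}\,\Delta^{g-1}$ is the sum over roots in Theorem 2. Theorem 1 and Lemma 4 give $Q_C$, with total degree at most $2k+|\mathbf a|\le4g$ in $F,F',F''$. $\square$

### 5.3. Large degree

**Lemma 5.** *Put $d_1=d-g+1$ and $n=3d+2-2g$. For $d\ge 2g$,*
$$RT_d-E_d(C)\ge\binom ng\,d_1N_{d_1}.$$

*Proof.* Consider maps contracting $C$ to a point $x$, with $g$ irreducible tails of degrees $d_1,1,\dots,1$ attached at general points $x_i\in C$. Suppose the tails have nonzero derivatives $c_i\in T_xX$ at the nodes. Let $\theta(x_i)\in V^*$ be evaluation at $x_i$ in a local coordinate. By (5),
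$$\mu=\sum_i\epsilon_i\big(\theta(x_i)\otimes c_i+O(\epsilon_i)\big).$$
The $g$ vectors in parentheses are independent. So $M_d$ is locally $\{\epsilon=0\}$. The cone has a component $\Gamma$ whose fibre is the inverse image of the span of these vectors in $\mathrm{Ob}=V^*\otimes T_xX$.

We claim that, for general $c_i$, the map
$$(x_i,z_i)_{i\le g}\longmapsto\sum_i z_i\,\theta(x_i)\otimes c_i,\qquad z_i\in\mathbf C,$$
is dominant. Where all $z_i\neq0$, the annihilator of the image of its differential consists of those $\eta\in V\otimes T_x^*X$ for which $\eta(c_i)$ vanishes twice at $x_i$ for every $i$.

Impose these conditions one at a time, with $(x_i,c_i)$ general. Suppose that $i<g$ steps leave a space $\Lambda$ of dimension $2(g-i)$. The next step lowers the dimension by $2$, unless every map $\Lambda\to V$, $\eta\mapsto\eta(c)$, has rank at most $1$. A pencil of such maps has either a common kernel of codimension $1$ or a common image line. These maps are jointly injective and $\dim\Lambda\ge2$. So the exception forces $\Lambda=\omega\otimes T_x^*X$ and $i=g-1$. Then $\omega$ vanishes twice at $g-1$ general points, which is impossible because $2g-2\ge g$. This proves the claim.

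Now fix $n=3d_1-1+g$ general points. Choose $3d_1-1$ of them, and a rational curve of degree $d_1$ through those. Draw the line through two of the remaining $g$ points, and choose one of its $d_1$ intersections $x$ with the curve. Join $x$ to the other $g-2$ points by lines.

This gives at least $\binom ng d_1N_{d_1}$ configurations, each with general tangent directions at $x$. By the claim, each gives a point in a general fibre of (9). All other components of the cone contribute nonnegatively. $\square$

*Proof of Theorem 3.* Treat $F',F'',F'''$ as independent variables and let $F'''\to\infty$. One root of $\chi$ is asymptotic to $F'''$, and there $\partial\chi/\partial\sigma\sim(F''')^2$. The other two roots tend to $-3$, and there $\partial\chi/\partial\sigma=o(F''')$. So $\mathrm{tr}\,\Delta^{g-1}$ is monic of degree $2g-2$ in $F'''$, with coefficients in $\mathbf Q[F',F'']\subset\mathcal A_{3/2}$.

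By (1), the $q^d$ coefficient of $F'''$ is asymptotic to $A\lambda^dd^{-1/2}$. By the beta integral, the $q^d$ coefficient of $(F''')^s$, $s\ge1$, is asymptotic to
$$\frac{(A\sqrt\pi)^s}{\Gamma(s/2)}\,\lambda^d d^{\,s/2-1}.$$
Multiplying by an element of $\mathcal A_{3/2}$ does not increase this order of growth. The term $s=2g-2$ therefore dominates, and
$$\frac{RT_d}{n!}\sim\frac{(\pi A^2)^{g-1}}{(g-2)!}\,\lambda^dd^{\,g-2}.$$
Theorem 1 and Lemma 4 give $P_C\in\mathcal A_{5/2}$, that is,
$$\frac{RT_d-E_d(C)}{n!}=(c_C+o(1))\,\lambda^dd^{-5/2}.$$
Lemma 5 and (1) show that $c_C\ge A\lambda^{1-g}/g!>0$. Both assertions follow. $\square$

### 5.4. Genus one

For $g=1$ and $r=2$, the cone (6) reproduces Ionel's derivation [I] of the formula of [P]. Let $o\in C$ be the origin and let $d\ge3$. Count the maps through $3d-1$ general points which send $o$ to a general line. If $E_{d,j}$ is the number of image curves, then $W_d$ contributes $d\,|\mathrm{Aut}(C,o)|\,E_{d,j}$. By the splitting axiom, the virtual count is $d^3N_d$.

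A map which contracts $C$ and passes through the points has a single tail, which is one of the $N_d$ immersed rational curves. These maps form $N_d$ copies of $C\times\mathbf P^1$. By (5), the cone there is the inverse image of the tangent line of the tail in $\mathrm{Ob}=T_X$. The excess bundle is thus the normal bundle of the tail, of degree $3d-2$. The condition at $o$ has class $d[o]+f^*h$, so these maps contribute $d(3d-2)N_d$. Therefore
$$|\mathrm{Aut}(C,o)|\,E_{d,j}=(d^2-3d+2)N_d .$$
The order of $\mathrm{Aut}(C,o)$ is $6$ for $j=0$, $4$ for $j=1728$, and $2$ otherwise.

## References

[B] K. Behrend, *Gromov–Witten invariants in algebraic geometry*, Invent. Math. 127 (1997).

[B-F] K. Behrend and B. Fantechi, *The intrinsic normal cone*, Invent. Math. 128 (1997).

[F-P] W. Fulton and R. Pandharipande, *Notes on stable maps and quantum cohomology*, Proc. Sympos. Pure Math. 62, Part 2 (1997).

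[H-L] Y. Hu and J. Li, *Genus-one stable maps, local equations, and Vakil–Zinger's desingularization*, Math. Ann. 348 (2010).

[I] E. Ionel, *Genus one enumerative invariants in $\mathbf P^n$ with fixed $j$ invariant*, arXiv:alg-geom/9608030.

[K] A. Kresch, *Cycle groups for Artin stacks*, Invent. Math. 138 (1999).

[K-Q-R] S. Katz, Z. Qin and Y. Ruan, *Enumeration of nodal genus-2 plane curves with fixed complex structure*, J. Algebraic Geom. 7 (1998).

[P] R. Pandharipande, *A note on elliptic plane curves with fixed $j$-invariant*, arXiv preprint, May 1995.

[R-T] Y. Ruan and G. Tian, *A mathematical theory of quantum cohomology*, J. Differential Geom. 42 (1995).

[T-W] G. Tian and D. Wei, *Asymptotics of enumerative invariants in $\mathbf{CP}^2$*, arXiv:1609.06425.

[Z1] A. Zinger, *Enumeration of genus-two curves with a fixed complex structure in $\mathbf P^2$ and $\mathbf P^3$*, arXiv:math/0201254.

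[Z2] A. Zinger, *Enumeration of genus-three plane curves with a fixed complex structure*, arXiv:math/0203058.

[Z3] A. Zinger, *Standard versus reduced genus-one Gromov–Witten invariants*, Geom. Topol. 12 (2008).
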